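\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\calA{{\mathcal A}}
\def\calC{{\mathcal C}}
\def\calD{{\mathcal D}}
\def\calE{{\mathcal E}}
\def\calO{{\mathcal O}}
\def\calP{{\mathcal P}}
\def\BB{{\mathbb B}}
\def\DD{{\mathbb D}}
\def\EE{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\op{{\mathrm{op}}}
\def\all{{\mathrm{all}}}
\def\pr{{\mathrm{pr}}}
\def\id{{\mathrm{id}}}
\def\Set{{\mathrm{Set}}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Generators and relations for bisets]
{Generators and relations for the biset category of finite categories}
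\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the biset category of finite categories is finitely presented as a tensor category, once retracts are allowed. There is one generating object, the chain with two elements, and there are eight elementary bisets. The relations are the axioms for a distributive lattice together with five further equations. This describes all biset functors on finite categories, over any commutative ring, by operators and identities. Without the last equation we obtain a presentation of the category of finite distributors, and without the last two we obtain the simple homotopy theory of filtered simplicial complexes. We also solve the isomorphism problem. Over any non-zero ring, two finite categories are isomorphic in the biset category if and only if their idempotent completions are equivalent. If the bisets are required to be representable on one or both sides, they are isomorphic if and only if they are equivalent.
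\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give generators and relations for the biset category of finite categories, and we classify its objects up to isomorphism. This category $\BB_R$ was introduced by Webb \cite{Web}. Its objects are the finite categories and its morphisms are $R$-linear combinations of bisets, also called distributors or profunctors, with disjoint union counted as sum. Its linear representations are the biset functors. They bring the Burnside rings and representation rings of groups, posets and quivers into a single theory.

The older theory for groups begins from two facts. The first is Bouc's presentation \cite{Bou}: the biset category of groups is generated by induction, restriction, inflation, deflation and isomorphisms, subject to known relations, of which the Mackey formula is the most prominent. This is how one recognizes a biset functor in practice. The second is that different groups remain non-isomorphic in the biset category. Webb points out difficulties with both facts for categories. Bisets need not factor through smaller categories, and he identifies the lack of generating bisets, and of relations among them, as an obstacle to the usual methods \cite[Secs.~1 and 6]{Web}. He also shows that categories with equivalent idempotent completions become isomorphic \cite[Sec.~4]{Web}, without deciding whether there are other coincidences.

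We settle both matters. Our main result, Theorem~\ref{presentation-theorem}, says that $\BB_R$ has a \emph{finite} presentation as a tensor category, up to idempotent completion. The generating object is the poset $\calA=\{0<1\}$. The generators are six bisets that make $\calA$ a distributive lattice, and two more that make it self-dual. Beyond the lattice axioms there are five equations, none involving more than four free or bound variables. Every identity between bisets of finite categories is a consequence of them. This includes every identity in the double Burnside ring of every finite group. No such statement is possible if we stay among groups, because a cyclic group of prime order $p$ cannot be obtained by products, sums and retracts from groups of order prime to $p$.

Our second result, Theorem~\ref{isomorphism-theorem}, says that when $R\ne0$ two finite categories are isomorphic in $\BB_R$ only if their idempotent completions are equivalent. It also classifies the objects of the three subcategories of $\BB_R$ defined by representable bisets. The difficulty is that an isomorphism may be a linear combination of bisets with cancellation, while the morphism groups usually have infinite rank, so that dimensions cannot be compared.

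For groupoids, biset functors have been described by means of spans and deflation relations by Nakaoka \cite{Nak} and by Dell'Ambrogio and Huglo \cite{DH}. These presentations, like that of Bouc, are infinite. The earlier work closest to our presentation is that of Gu, Piedeleu and Zanasi \cite{GPZ}, who give a finite complete system of inequalities for monotone relations between Boolean lattices. Those relations record only whether the values of a biset are empty or not. The lattice operations and the self-duality that we use appear in their calculus, and our rule \eqref{resolution} is a form of the resolution rule of propositional logic. What we add is control of the sets themselves and the maps between them. We obtain it by interpreting words in the generators as simplicial complexes.

In Section 2 we show that every finite category is a retract of a Boolean lattice, list the generators and relations, and state the presentation theorem. Section 3 develops a method of calculating with the relations. In Section 4 we bring every word to a normal form given by a filtered simplicial complex. We then show that the relations allow any two complexes with the same connected components to be changed into each other. This proves the theorem, and we deduce a description of biset functors and a universal property of $\BB_R$.

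Section 5 explains the topology in this argument. If the last two equations are omitted, what remains presents filtered complexes up to simple homotopy in the sense of Whitehead \cite{Whi}. In particular, the scalars of that finitely presented category are exactly the simple homotopy types of finite complexes.

Section 6 is independent of the presentation. We attach to each biset from a category to itself a finite set of fixed point classes, and by counting certain of these classes we construct integer-valued traces on the biset category. They detect the connected components of a category up to idempotent completion, and this gives the isomorphism theorem.

Throughout, $R$ is a commutative ring and $\Set$ is the category of finite sets. The categories $\calC,\calD,\calE$ and all bisets are finite, connected categories are non-empty, and $\one$ is the category with just one morphism. For a finite set $V$ we identify $\calA^V$ with the lattice of subsets of $V$. We write the meet in $\calA$ as a product, and $\pi_0$ for the set of connected components of a poset or a simplicial complex.

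\section{Elementary bisets and their relations}

We recall what we need from \cite{Web}. A \emph{$(\calC,\calD)$-biset} is a functor $\Omega:\calC\times\calD^\op\to\Set$, regarded as a morphism from $\calD$ to $\calC$. If $\Psi$ is a $(\calD,\calE)$-biset, the elements of $(\Omega\circ\Psi)(x,z)$ are the products $\xi\psi$ with $\xi\in\Omega(x,y)$ and $\psi\in\Psi(y,z)$, subject to the identifications $(\xi\beta)\psi=\xi(\beta\psi)$ for morphisms $\beta$ of $\calD$. Each biset is uniquely a disjoint union of indecomposable bisets, called its \emph{orbits}, and $\circ$ distributes over disjoint unions. The identity biset ${}_\calC\calC_\calC$ has value $\Hom_\calC(y,x)$ at $(x,y)$.

We write $\DD$ for the category of finite categories and isomorphism classes of bisets. The \emph{biset category} $\BB_R$ has the same objects, and $\Hom_{\BB_R}(\calD,\calC)$ is the Grothendieck group of $(\calC,\calD)$-bisets under disjoint union, with scalars extended to $R$. Direct product makes both categories symmetric monoidal. A functor $F:\calD\to\calC$ gives bisets $\phi(F):\calD\to\calC$ and $\hat\phi(F):\calC\to\calD$, with
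$$
\phi(F)(x,y)=\Hom_\calC(Fy,x),\qquad \hat\phi(F)(y,x)=\Hom_\calC(x,Fy).
$$
The construction $\phi$ respects composition and direct products.

Our first step is a standard kind of subdivision. The functor $F$ in the proof is a lax epimorphism in the sense of \cite{ABSV}.

\begin{proposition}\label{retract-proposition}
Every finite category $\calC$ is a retract in $\DD$, and hence in $\BB_R$, of $\calA^n$ for some $n$.
\end{proposition}

\begin{proof}
Let $\calP$ be the poset with an element $p_\alpha$ for each morphism $\alpha$ of $\calC$ and two elements $z_0,z_1$ for each object $z$, in which the only strict inequalities are $p_\alpha<z_0$ and $p_\alpha<z'_1$ for $\alpha:z\to z'$. Define $F:\calP\to\calC$ by sending $p_\alpha$, $z_0$ and $z_1$ to $z$, and these two inequalities to $1_z$ and $\alpha$.

An element of $(\phi(F)\circ\hat\phi(F))(x,y)$ is represented by a triple $(\lambda,p,\mu)$ with $\mu:y\to Fp$ and $\lambda:Fp\to x$. If $\mu:y\to z$ and $\alpha$ has domain $z$, then
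$$
\begin{aligned}
(\lambda,p_\alpha,\mu)&\sim(\lambda,z_0,\mu)\sim(\lambda,p_{1_z},\mu)\sim(\lambda,z_1,\mu)\\
&\sim(\lambda\mu,p_\mu,1_y)\sim(\lambda\mu,y_0,1_y).
\end{aligned}
$$
Thus $(\lambda,p,\mu)\mapsto\lambda\mu$ is an isomorphism $\phi(F)\circ\hat\phi(F)\cong{}_\calC\calC_\calC$, and $\calC$ is a retract of $\calP$.

Sending $p$ to $\{p'\mid p'\le p\}$ embeds $\calP$ as a full subposet of a Boolean lattice. For this embedding $i$ we have $\hat\phi(i)\circ\phi(i)\cong{}_\calP\calP_\calP$.
\end{proof}

\begin{definition}
There are eight \emph{elementary bisets}. Six are obtained by applying $\phi$ to the order preserving maps
$$
\wedge,\vee:\calA^2\to\calA,\qquad 0,1:\one\to\calA,\qquad \Delta:\calA\to\calA^2,\qquad \varepsilon:\calA\to\one,
$$
where $\Delta$ is the diagonal, and we give them the same names. The biset $\kappa:\calA\to\one$ has one point at $0$ and is empty at $1$. The biset $\omega:\one\to\calA^2$ has one point at each element of
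$$
I=\{(1,0),(0,1),(1,1)\}
$$
and is empty at $(0,0)$.
\end{definition}

It helps to think of $I$ as the poset of faces of an interval.

A \emph{PROP} is a strict symmetric monoidal category whose objects are the natural numbers, with addition as tensor product. We consider PROPs generated by eight symbols named after the elementary bisets, the object $n$ standing for $\calA^n$. The first relations are as follows.

\begin{itemize}
\item[(R0)] The morphism $\Delta$ is coassociative and cocommutative with counit $\varepsilon$. The morphisms $\wedge,\vee,0,1$ are homomorphisms of comonoids. They satisfy the usual identities of a distributive lattice with least and greatest elements, where variables are repeated by means of $\Delta$ and discarded by means of $\varepsilon$.
\item[(R1)] $\kappa\circ 0=\id_0$ and $\kappa\circ\vee=\kappa\otimes\kappa$.
\end{itemize}

The list (R0) is finite. For any algebraic theory, the PROP presented by adjoining a comonoid in this way is its Lawvere theory; see \cite{BSZ}. The free bounded distributive lattice on $m$ generators is the lattice of order preserving maps $\calA^m\to\calA$. Therefore, in the presence of (R0), every order preserving map $f:\calA^m\to\calA^n$ determines a morphism $[f]:m\to n$, compatibly with composition and products.

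The following notation will save us from writing long words. Given a morphism $s:0\to r$ and order preserving maps $q:\calA^m\times\calA^r\to\calA$ and $f:\calA^m\times\calA^r\to\calA^n$, put
$$
\int_{x\sim s}\kappa(q(u,x))\,[f(u,x)]:=(\kappa\otimes\id_n)\circ[q,f]\circ(\id_m\otimes s).
$$
This is a morphism $m\to n$, with \emph{inputs} $u$ and \emph{outputs} $f$. We omit $\kappa(q)$ if $q=0$, omit $[f]$ if $n=0$, and omit the integral sign if $s=\id_0$. When $s=\omega$ we write just $\int_z$, with $z=(z^+,z^-)$, and $\int_{y,z}$ refers to $\omega\otimes\omega$. The remaining relations are these.

\begin{itemize}
\item[(R2)] $\displaystyle\int_z\kappa(uz^+)\,[z^-]=[u]$.
\item[(R3)] $\displaystyle\int_{y,z}\kappa(y^+y^-z^+z^-)\,[y^+,y^-,z^+,z^-]=\omega\otimes\omega$.
\item[(R4)] $\displaystyle\int_z\kappa(z^+z^-)\,[z^+,z^-]=[1,0]+[0,1]$.
\end{itemize}

Relation (R2) is the triangle identity for the pairing $\kappa\circ\wedge$ and the coevaluation $\omega$. Relation (R3) says that the interior of a square may be removed. Relation (R4) says that an interval without its interior is the sum of two points.

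\begin{definition}
Let $\HH$ be the PROP presented by the eight generators and (R0)--(R2), and let $\TT$ be the PROP presented by (R0)--(R3). Let $\TT_R$ be the $R$-linear PROP presented by (R0)--(R4).
\end{definition}

\begin{lemma}
The elementary bisets satisfy {\rm(R0)--(R3)} in $\DD$, and {\rm(R4)} in $\BB_R$.
\end{lemma}

\begin{proof}
Relations (R0) hold by the properties of $\phi$, and (R1) is immediate. Let $P\subseteq\calA^r$ be closed upwards, and regard it as the biset $\one\to\calA^r$ with one point at each element of $P$. By the definition of the product of bisets, $\int_{x\sim P}\kappa(q)[f]$ has at $(t,u)$ the value
\begin{equation}\label{components-formula}
\pi_0\{x\in P\mid q(u,x)=0,\ f(u,x)\le t\}.
\end{equation}
For (R2) we obtain the poset $\{z\in I\mid uz^+=0,\ z^-\le t\}$. This is empty if $(t,u)=(0,1)$, is $I$ if $(t,u)=(1,0)$, and is a point if $t=u$, so we have the identity biset. For (R3) we obtain the poset of non-maximal elements of $I^2$ that are $\le t$. It is empty if $t\notin I^2$, has greatest element $t$ if $t$ is a non-maximal element of $I^2$, and is the boundary of a square otherwise. So it has one component exactly when $t\in I^2$. For (R4) we obtain the disjoint union of the representable sets at $(1,0)$ and $(0,1)$.
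\end{proof}

We therefore have symmetric monoidal functors $\TT\to\DD$ and $\TT_R\to\BB_R$ with $n\mapsto\calA^n$, which we call \emph{realization}. The next theorem is our main result. Its proof occupies Sections 3 and 4.

\begin{theorem}\label{presentation-theorem}
Let $R$ be any commutative ring. The realization functors $\TT\to\DD$ and $\TT_R\to\BB_R$ are full and faithful. They induce symmetric monoidal equivalences between the idempotent completions of these categories.
\end{theorem}

\section{Calculating with the relations}

In this section we use only (R0)--(R2), so everything holds in $\HH$ and in any symmetric monoidal category where these relations are satisfied.

Let $E=\int_{x\sim s}\kappa(q)[f]$ and $E'=\int_{x'\sim s'}\kappa(q')[f']$. From (R0) and (R1) we have
\begin{equation}\label{composition-formula}
\begin{aligned}
E\otimes E'&=\int_{(x,x')\sim s\otimes s'}\kappa(q\vee q')\,[f,f'],\\
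E'\circ E&=\int_{(x,x')\sim s\otimes s'}\kappa\bigl(q\vee q'(f,x')\bigr)\,[f'(f,x')],
\end{aligned}
\end{equation}
the second when the composite is defined. We write such expressions as iterated integrals. Their order is immaterial, by naturality of the symmetry.

An identity between integrals may be applied inside a larger integral. To be precise, let $w$ be a list of further variables and let $g,p,h$ be order preserving. Then
$$
\int_{x\sim s}\kappa\bigl(q(g(w),x)\vee p(w,f(g(w),x))\bigr)\,[h(w,f(g(w),x))]
$$
equals $(\kappa(p)[h])\circ(\id\otimes E)\circ[w,g(w)]$. It therefore depends only on the morphism $E$, and this remains true if we go on to integrate some of the variables $w$. We use this principle without further comment.

\begin{definition}
The \emph{test} of a morphism $E:m\to n$ is the morphism $m+n\to0$ obtained by composing $E\otimes\id_n$ with $\kappa(x_1t_1\vee\cdots\vee x_nt_n):n+n\to0$. Thus the test of $\int\kappa(q)[f]$ is $\int\kappa(q\vee\bigvee_j t_jf_j)$, with additional inputs $t_j$.
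\end{definition}

\begin{lemma}\label{test-lemma}
Taking tests is a bijection $\Hom(m,n)\to\Hom(m+n,0)$.
\end{lemma}

\begin{proof}
Evaluate $\int_{y,z}\kappa(y^+z^+)[y^-,z^-]$ by applying (R2) to $z$, and again by applying it to $y$. We find $\int_y[y^-,y^+]=\int_z[z^+,z^-]$, so $\omega$ is symmetric. Hence both triangle identities hold for $\kappa\circ\wedge$ and $\omega$, and the object $1$ is its own dual. By (R1), the pairing used in the test is the tensor product of $n$ copies of $\kappa\circ\wedge$. The map in question is thus the usual bijection given by a duality.
\end{proof}

\begin{definition}
For a non-empty finite set $V$, let $\omega_V:0\to|V|$ be the morphism, with outputs indexed by $V$, whose test is $\kappa(\bigwedge_{v\in V}t_v)$. We write $\int_{x\subseteq V}$ for $\int_{x\sim\omega_V}$.
\end{definition}

The morphism $\omega_V$ is invariant under permutations of $V$, because its test is. If $V$ is a point then $\omega_V=[1]$, and if $V=\{+,-\}$ then $\omega_V=\omega$ by (R2). The definition gives the rule
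\begin{equation}\label{resolution}
\int_{x\subseteq V}\kappa\Bigl(c\vee\bigvee_{v}t_vx_v\Bigr)=\kappa\Bigl(c\vee\bigwedge_v t_v\Bigr),
\end{equation}
in which $c$ and the $t_v$ may be any order preserving functions of variables other than $x$. In particular, $\int_z\kappa(c\vee az^+\vee bz^-)=\kappa(c\vee ab)$. Taking all $t_v=0$, we see that an integration may be dropped if its variable does not occur.

Let $P_V$ be the poset of non-empty subsets of $V$. By \eqref{components-formula}, the test of the biset $P_V$ has value $\pi_0\{x\in P_V\mid x\cap t=\emptyset\}$ at $t$. This is a point unless $t=V$, when it is empty. By Lemma~\ref{test-lemma}, applied in $\DD$, the realization of $\omega_V$ is $P_V$. So $\omega_V$ stands for the simplex with vertex set $V$.

\begin{lemma}\label{identities-lemma}
Let $V$ and $W$ be non-empty finite sets, let $i\in V$ and let $j\notin V$. The following identities hold.
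\begin{enumerate}
\item $\omega_V\otimes\omega_W=\int_{\zeta\subseteq V\times W}[\pr_V\zeta,\pr_W\zeta]$.
\item $\int_{x\subseteq V}[x,\bigvee_vx_v]=\int_{x\subseteq V}[x,1]$.
\item $\omega_V=\int_{x\subseteq V\sqcup\{j\}}\kappa(x_j)\,[x\cap V]$.
\item $\omega_{V\sqcup\{j\}}=\int_{x\subseteq V}\int_z[x_iz^+,\,x_iz^-,\,(x_v)_{v\ne i}]$, where the first two outputs are those indexed by $i$ and $j$.
\item $\omega_{V\sqcup W}=\int_{x\subseteq V}\int_{x'\subseteq W}\int_z[(z^+x_v)_{v\in V},(z^-x'_w)_{w\in W}]$.
\item $\int_z[wz^+,\,wz^-\vee gwz^+]=\int_z\kappa(gwz^+)\,[wz^+,wz^-]$, as morphisms with two inputs $g,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we compute the tests of the two sides by \eqref{resolution}. They have the form $\kappa(a)$ and $\kappa(b)$, and by Lemma~\ref{test-lemma} it suffices to see that $a=b$. Writing $t$ and $t'$ for the test variables, the six equations $a=b$ are
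\begin{align*}
\textstyle\bigwedge_vt_v\vee\bigwedge_wt'_w&=\textstyle\bigwedge_{v,w}(t_v\vee t'_w),\\
\textstyle\bigwedge_v(t_v\vee t')&=\textstyle t'\vee\bigwedge_vt_v,\\
\textstyle\bigwedge_vt_v&=\textstyle 1\wedge\bigwedge_vt_v,\\
\textstyle\bigwedge_{v\in V\sqcup\{j\}}t_v&=\textstyle(t_it_j)\wedge\bigwedge_{v\in V\setminus\{i\}}t_v,\\
\textstyle\bigwedge_{v\in V\sqcup W}t_v&=\textstyle\bigwedge_{v\in V}t_v\wedge\bigwedge_{w\in W}t_w,\\
w(t\vee t'g)\wedge wt'&=w(g\vee t)\wedge wt'.
\end{align*}
For the right side of (4) we integrate over $z$ first, and for the right side of (5) we integrate over $z$ last. All six equations hold in a distributive lattice.
\end{proof}

\section{Bisets obtained from simplicial complexes}

By Lemma~\ref{test-lemma} it is enough to understand morphisms $m\to0$. We will describe them by simplicial complexes that depend on a parameter in $\calA^m$.

\begin{definition}
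An \emph{$m$-complex} on a non-empty finite set $V$ is a subset $K\subseteq\calA^m\times P_V$ that is closed downwards. For each $u\in\calA^m$, the set $K_u=\{x\mid(u,x)\in K\}$ is a simplicial complex, possibly empty, and $K_{u'}\subseteq K_u$ when $u\le u'$. Thus $u\mapsto\pi_0K_u$ is a biset $\calA^m\to\one$, which we denote $\pi_0K$.

Define $q_K:\calA^m\times\calA^V\to\calA$ by putting $q_K(u,x)=1$ exactly when $x\ne\emptyset$ and $(u,x)\notin K$. This map is order preserving, and we put
$$
\langle K\rangle=\int_{x\subseteq V}\kappa(q_K(u,x)):m\to0.
$$
\end{definition}

By \eqref{components-formula}, the realization of $\langle K\rangle$ is $\pi_0K$.

\begin{lemma}\label{normal-form-lemma}
Every morphism $m\to0$ in $\HH$ equals $\langle K\rangle$ for some $m$-complex $K$.
\end{lemma}

\begin{proof}
The generators, identities and symmetries all have the form $\int_{x\subseteq V}\kappa(q)[f]$, with $|V|\le2$. Morphisms of this form are closed under composition and tensor product, by \eqref{composition-formula} and Lemma~\ref{identities-lemma}(1). So any morphism $m\to0$ is $\int_{x\subseteq V}\kappa(q)$ for some $V$ and $q$. By Lemma~\ref{identities-lemma}(2) we may replace $q$ by $q\wedge\bigvee_vx_v$. This is $q_K$, where $K=\{(u,x)\mid x\ne\emptyset,\ q(u,x)=0\}$.
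\end{proof}

\subsection{Changing a complex}

\begin{definition}
Let $K$ be an $m$-complex on $V$. Suppose that $(u_0,\sigma)\in K$ and $j\notin\sigma$, and that the elements of $K$ that are $\ge(u_0,\sigma)$ are precisely $(u_0,\sigma)$ and $(u_0,\sigma\cup\{j\})$. Removing these two elements is an \emph{elementary collapse}. Two $m$-complexes are \emph{simply equivalent} if they are related by a sequence of the following operations and their inverses: renaming the elements of $V$, adjoining to $V$ an element that is not used in $K$, and elementary collapse.
\end{definition}

The \emph{disjoint union} of $m$-complexes on $V$ and $W$ is their union, regarded as an $m$-complex on $V\sqcup W$.

\begin{proposition}\label{moves-proposition}
Let $K$ and $K'$ be $m$-complexes.
\begin{enumerate}
\item If $K$ and $K'$ are simply equivalent then $\langle K\rangle=\langle K'\rangle$ in $\HH$.
\item If $K'$ is obtained from $K$ by removing a maximal element $(u_0,\sigma)$ with $|\sigma|\ge3$, then $\langle K\rangle=\langle K'\rangle$ in $\TT$.
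\item In $\TT_R$ we have $\langle K\sqcup K'\rangle=\langle K\rangle+\langle K'\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Renaming has no effect. Adjoining an unused element $j$ replaces $q_K$ by $q_K\vee x_j$, and Lemma~\ref{identities-lemma}(3) applies.

Suppose that $K'$ is obtained by the elementary collapse in the definition. Choose $i\in\sigma$, and let $g$ be the order preserving function that is $1$ exactly when $u\ge u_0$ and $x\supseteq\sigma\setminus\{i\}$. It does not involve $x_i$ or $x_j$. We have $gx_i=1$ exactly when $(u,x)\ge(u_0,\sigma)$, so $q_{K'}=q_K\vee gx_i$. For $(u,x)\ge(u_0,\sigma)$, the hypothesis shows that $(u,x)\in K$ if and only if $(u,x\cup\{j\})\in K$. Hence $q_K$ is unchanged if we substitute $x_j\vee gx_i$ for $x_j$.

Write $q_K(a,b)$ for $q_K$ with $a,b$ in the positions $i,j$, suppressing the other variables, and write $w=x_i$. By parts (4) and (6) of Lemma~\ref{identities-lemma},
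\begin{align*}
\langle K\rangle&=\int_{x\subseteq V\setminus\{j\}}\int_z\kappa\bigl(q_K(wz^+,\,wz^-\vee gwz^+)\bigr)\\
&=\int_{x\subseteq V\setminus\{j\}}\int_z\kappa\bigl(gwz^+\vee q_K(wz^+,wz^-)\bigr)=\langle K'\rangle.
\end{align*}

(2) Choose distinct $i,j,k\in\sigma$. Applying Lemma~\ref{identities-lemma}(4) twice, we may replace $\int_{x\subseteq V}$ by $\int_{x\subseteq V\setminus\{j,k\}}\int_{y,z}$, putting
$$
x_iy^+z^+,\qquad x_iy^+z^-,\qquad x_iy^-
$$
in the positions $i,j,k$. After this substitution, $q_K$ and $q_{K'}$ can differ only where $y^+y^-z^+z^-=1$. By (R3), neither integral changes if we replace its function $q$ by $q\vee y^+y^-z^+z^-$. The two integrals then coincide.

(3) Let $K$ be on $V$ and $K'$ on $W$. We have
$$
q_{K\sqcup K'}(u,x,x')=q_K(u,x)\vee q_{K'}(u,x')\vee\Bigl(\bigvee_vx_v\Bigr)\Bigl(\bigvee_wx'_w\Bigr).
$$
Parts (5) and (2) of Lemma~\ref{identities-lemma} give
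$$
\langle K\sqcup K'\rangle=\int_{x\subseteq V}\int_{x'\subseteq W}\int_z\kappa\bigl(q_K(u,z^+x)\vee q_{K'}(u,z^-x')\vee z^+z^-\bigr).
$$
By (R4) this is the sum of two terms, in which $z$ is replaced by $(1,0)$ and by $(0,1)$ and the term $z^+z^-$ is omitted. Since $q_K(u,\emptyset)=q_{K'}(u,\emptyset)=0$, these terms are $\langle K\rangle$ and $\langle K'\rangle$.
\end{proof}

\subsection{Proof of the presentation}

The next result shows that we have found enough relations.

\begin{proposition}\label{completeness-proposition}
If $\pi_0K\cong\pi_0K'$ as bisets, then $\langle K\rangle=\langle K'\rangle$ in $\TT$.
\end{proposition}

\begin{proof}
We may assume that $K$ and $K'$ are on disjoint sets $V$ and $V'$, and regard both as complexes on $V\sqcup V'$. Identify $\pi_0K$ and $\pi_0K'$ with one biset $X$. Let $L_u$ consist of the non-empty sets of vertices of $K_u\sqcup K'_u$ all of whose members represent the same element of $X(u)$. Because the identifications are natural in $u$, this defines an $m$-complex $L$. It contains $K$ and $K'$, and both inclusions are bijective on $\pi_0$. Each component of each $L_u$ is a full simplex.

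It suffices to show that $\langle J\rangle=\langle L\rangle$ for every $m$-complex $J\subseteq L$ such that $\pi_0J\to\pi_0L$ is an isomorphism. We use induction on $|L\setminus J|$. If $J\ne L$, choose $u$ minimal with $J_u\ne L_u$. For $u'<u$ we have $L_u\subseteq L_{u'}=J_{u'}$. So if we enlarge $J_u$ to a bigger subcomplex of $L_u$, leaving the other complexes alone, we still have an $m$-complex. The faces we add lie in no $J_{u'}$ with $u'>u$. There are three cases.

Suppose that a vertex $i$ of $L_u$ is not in $J_u$. Its component in $L_u$ contains a vertex $j$ of $J_u$. Add the faces $\{i\}$ and $\{i,j\}$. This is the inverse of an elementary collapse.

Suppose that $J_u$ contains all vertices of $L_u$, but not all edges. The ends of a missing edge lie in the same component of $J_u$. Take a shortest path between them in $J_u$, and let $i,j,k$ be its first three vertices. Then $\{i,j\}$ and $\{j,k\}$ lie in $J_u$ and $\{i,k\}$ does not. Add the faces $\{i,k\}$ and $\{i,j,k\}$. Again this is the inverse of an elementary collapse.

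In the remaining case, a minimal face $\sigma$ of $L_u$ not in $J_u$ has $|\sigma|\ge3$. Add this face.

In each case $\pi_0J$ is unchanged, and $\langle J\rangle$ is unchanged by Proposition~\ref{moves-proposition}. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{presentation-theorem}]
Realization commutes with taking tests. By Lemma~\ref{test-lemma} it is full and faithful if it is bijective on morphisms $m\to0$.

Every biset $X:\calA^m\to\one$ has the form $\pi_0K$. Indeed, let $V$ be any non-empty finite set containing $\bigsqcup_uX(u)$. Let $K_u$ consist of the non-empty sets of elements of $\bigsqcup_{u'\ge u}X(u')$ whose members all have the same image in $X(u)$. Then $\pi_0K\cong X$. Together with Lemma~\ref{normal-form-lemma} and Proposition~\ref{completeness-proposition}, this proves that $\TT\to\DD$ is full and faithful.

Now work in $\TT_R$. The assignment $\pi_0K\mapsto\langle K\rangle$ is well defined on isomorphism classes of bisets. It takes disjoint unions to sums, by Proposition~\ref{moves-proposition}(3). It therefore extends to an $R$-linear map
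$$
\Hom_{\BB_R}(\calA^m,\one)\to\Hom_{\TT_R}(m,0).
$$
This map is surjective by Lemma~\ref{normal-form-lemma}, and following it by realization gives the identity. So the two maps are inverse to each other.

The assertion about idempotent completions now follows from Proposition~\ref{retract-proposition}.
\end{proof}

\subsection{Biset functors by operators and identities}

A \emph{biset functor} is an $R$-linear functor from $\BB_R$ to $R$-modules. We can now say what must be checked in order to construct one.

\begin{corollary}
The assignment $M\mapsto(M(\calA^n))_{n\ge0}$ is an equivalence from the category of biset functors to the category of systems of the following kind. A system consists of a module $M_n$ for the group algebra $RS_n$ of each symmetric group, together with an $S_n$-equivariant linear map $M_{n+a}\to M_{n+b}$ for each $n$ and each elementary biset $\calA^a\to\calA^b$. We regard this map as acting on the last coordinates, and transport it to other coordinates by permutations. Operators acting on disjoint sets of coordinates must commute, and {\rm(R0)--(R4)} must hold in the last coordinates.
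\end{corollary}

\begin{proof}
Such a system is the same as an $R$-linear functor from $\TT_R$ to $R$-modules. These functors extend to the idempotent completion, uniquely up to isomorphism, and the same is true for $\BB_R$.
\end{proof}

The same argument gives a universal property.

\begin{corollary}
Let $\mathbb U$ be an idempotent complete $R$-linear symmetric monoidal category. The isomorphism classes of $R$-linear symmetric monoidal functors $\BB_R\to\mathbb U$ correspond bijectively to the isomorphism classes of objects of $\mathbb U$ equipped with eight morphisms satisfying {\rm(R0)--(R4)}.
\end{corollary}

\begin{example}
The four generators $\vee,0,\Delta,\varepsilon$ generate the maps between Boolean lattices that preserve all joins. These form the category of correspondences of Bouc and Th\'evenaz \cite{BT}, embedded in the biset category as in \cite[Sec.~8]{Web}. Thus a biset functor is a correspondence functor equipped with four further families of operators, satisfying our relations.
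\end{example}

\begin{example}
The scalars $\varepsilon\circ0$, $\varepsilon\circ1$, $\kappa\circ0$, $\kappa\circ1$ are $1,1,1,0$, and they form an invertible matrix. Hence $M(\one)\oplus M(\one)$ is a summand of $M(\calA)$ for every biset functor $M$. The four bisets involved are representable on both sides, so the conclusion also holds when only such bisets are allowed. Ordinary homology fails this condition when $R\ne0$, because $H_0(\calA;R)\cong R$. The assertion in \cite[Sec.~6]{Web} that it is a biset functor therefore needs a further restriction on the bisets. We do not use that assertion.
\end{example}

\section{The connection with simple homotopy}

We now identify the category presented when (R3) and (R4) are omitted. In view of Lemmas~\ref{test-lemma} and \ref{normal-form-lemma}, what remains is to prove the converse of Proposition~\ref{moves-proposition}(1). We need a lemma, proved by a matching argument of the kind familiar from discrete Morse theory \cite{For}.

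\begin{lemma}\label{fibre-lemma}
Let $K$ be an $m$-complex on $W$ and let $V$ be a non-empty finite set. Suppose given non-empty subsets $V_{u,x}\subseteq V$ for $(u,x)\in K$, such that $V_{u',x'}\subseteq V_{u,x}$ whenever $(u,x)\le(u',x')$. Then the $m$-complex
$$
Z=\{(u,\zeta)\mid(u,\pr_W\zeta)\in K,\ \pr_V\zeta\subseteq V_{u,\pr_W\zeta}\}
$$
on $W\times V$ is simply equivalent to $K$.
\end{lemma}

\begin{proof}
Let $M$ be the complex obtained when every $V_{u,x}$ is $V$. We show that $M$ collapses to $Z$. This suffices, because when all the $V_{u,x}$ equal one fixed singleton, $Z$ is a copy of $K$.

We treat the elements $(u,x)\in K$ in turn, larger ones before smaller ones, and remove the elements $(u,\zeta)\in M\setminus Z$ with $\pr_W\zeta=x$. Choose $v_0\in V_{u,x}$ and a total order on $W$. For such a $\zeta$ the set
$$
b(\zeta)=\{(w,v)\in\zeta\mid v\notin V_{u,x}\}
$$
is non-empty. Let $w$ be the first element of $W$ that occurs in it, and pair $\zeta\setminus\{(w,v_0)\}$ with $\zeta\cup\{(w,v_0)\}$. Both project onto $x$ and have the same set $b$, so the elements to be removed are partitioned into pairs. Remove the pairs in order of decreasing $|b|$, and for equal $|b|$ in order of decreasing size.

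Consider the moment when we reach a pair with smaller member $\zeta$, and let $(u',\zeta')\ge(u,\zeta)$ be an element that is still present. It is not in $Z$, as $Z$ is closed downwards. It therefore lies over $(u,x)$, the larger elements of $K$ having been treated. Now $b(\zeta')\supseteq b(\zeta)$, so these sets are equal by our choice of order. The smaller member of the pair containing $\zeta'$ is then $\zeta'\setminus\{(w,v_0)\}$. It contains $\zeta$, and so it equals $\zeta$, again by the choice of order. Thus each removal is an elementary collapse.
\end{proof}

\begin{theorem}
The map $K\mapsto\langle K\rangle$ is a bijection from simple equivalence classes of $m$-complexes to $\Hom_\HH(m,0)$. In particular, the endomorphisms of the unit object of $\HH$ are in bijection with the simple homotopy types of finite simplicial complexes.
\end{theorem}

\begin{proof}
Only injectivity remains to be proved. We construct a PROP $\EE$ in which a morphism $m\to n$ is a triple $(V,q,f)$, taken up to renaming the elements of the non-empty finite set $V$, where $(q,f):\calA^m\times P_V\to\calA\times\calA^n$ is order preserving. Composition and tensor product are given by the formulas \eqref{composition-formula}. In these we use the set $V\times V'$, and take $x,x'$ to be the two projections of one of its non-empty subsets. The axioms for a PROP follow from the canonical bijections between products of sets.

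We interpret $[f]$ and $\kappa$ by triples in which $V$ is a point. Then (R0) and (R1) hold. Let $e_V:0\to|V|$ be the triple with $q=0$ and with $f$ the inclusion of $P_V$ in $\calA^V$, and interpret $\omega$ as $e_{\{+,-\}}$. A morphism $m\to0$ in $\EE$ determines an $m$-complex, namely the set where $q=0$.

Call $E,E':m\to n$ \emph{interchangeable} if the complexes of $H\circ(\id_r\otimes E)\circ G$ and $H\circ(\id_r\otimes E')\circ G$ are simply equivalent for all $G:l\to r+m$ and $H:r+n\to0$. This equivalence relation is compatible with composition and tensor product, so there is a quotient PROP $\bar\EE$. Given $G$ and $H$, we write $W$ for the product of their finite sets, and $(u,x)$ for an element of $\calA^l\times P_W$.

We check that the two sides of (R2) are interchangeable. Here $G$ and $H$ supply order preserving functions $a(u,x)$ and $p(u,x,e)$, with $e\in\calA$. The first is the input, and the second is the join of the functions $q$ of $G$ and $H$ when the output is $e$. The right side of (R2) gives the complex
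$$
K=\{(u,x)\mid p(u,x,a(u,x))=0\}.
$$
The left side gives the complex of those $(u,\zeta)$ whose projections $x\subseteq W$ and $z\subseteq\{+,-\}$ satisfy $a(u,x)z^+=0$ and $p(u,x,z^-)=0$. These conditions imply $a(u,x)\le z^-$, and so $(u,x)\in K$. This complex is therefore the complex $Z$ of Lemma~\ref{fibre-lemma}, where $+\in V_{u,x}$ if and only if $a(u,x)=0$, and $-\in V_{u,x}$ if and only if $p(u,x,1)=0$. The sets $V_{u,x}$ are non-empty for $(u,x)\in K$. Thus (R2) holds in $\bar\EE$, and we obtain a functor $\HH\to\bar\EE$.

Next, the test of $e_V$ is interchangeable with $\kappa(\bigwedge_vt_v)$. This time $G$ and $H$ supply functions $t_v(u,x)$ and $c(u,x)$. We apply Lemma~\ref{fibre-lemma} with $K$ the set where $c\vee\bigwedge_vt_v=0$, and with $V_{u,x}=\{v\mid t_v(u,x)=0\}$.

By Lemma~\ref{test-lemma} in $\bar\EE$, our functor sends $\omega_V$ to $e_V$. It therefore sends $\langle K\rangle$ to the class of a morphism whose complex is $K$. If $\langle K\rangle=\langle K'\rangle$, then taking $G$ and $H$ to be identities shows that $K$ and $K'$ are simply equivalent. When $m=0$, simple equivalence is Whitehead's relation of having the same simple homotopy type.
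\end{proof}

For example, a circle and a point give different morphisms in $\HH$ and the same morphism in $\TT$. So (R3) does not follow from (R0)--(R2). Its effect is exactly to pass from simple homotopy types to sets of components.

\section{Isomorphism in the biset category}

Two categories are isomorphic in $\DD$ if and only if their idempotent completions are equivalent \cite[Theorem 7.9.4]{Bor}. We will show that allowing linear combinations of bisets makes no further categories isomorphic. We use traces, as with the Hattori--Stallings rank of a projective module \cite{Sta}. Their construction is suggested by Nielsen's fixed point classes \cite{Jia}, and the passage to powers is borrowed from shift equivalence \cite{Wil}.

In this section we write products of bisets by juxtaposition, and $\calO(\xi)$ denotes the orbit of an element $\xi$ of a biset.

\subsection{Traces from fixed point classes}

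\begin{definition}
Let $\Omega$ be a $(\calC,\calC)$-biset. A \emph{diagonal element} is an element $\xi\in\Omega(x,x)$, for some object $x$. It has powers $\xi^n\in\Omega^n(x,x)$. Diagonal elements $\xi$ and $\eta$ are \emph{linked} if $\xi^n$ and $\eta^n$ lie in the same orbit of $\Omega^n$ for every $n\ge1$. The equivalence classes of this relation are the \emph{fixed point classes} of $\Omega$. They are finite in number.
\end{definition}

Given elements $\xi\in\Omega(x,y)$ and $\xi'\in\Omega'(x,y)$ of two $(\calC,\calD)$-bisets, write $\xi\approx\xi'$ if there is an isomorphism $\calO(\xi)\to\calO(\xi')$ taking $\xi$ to $\xi'$. This relation is compatible with products, because the orbit of a product $\xi\psi$ may be computed in the summand $\calO(\xi)\calO(\psi)$.

\begin{definition}
Let $\calE$ be a connected category. A diagonal element $\xi\in\Omega(x,x)$ has \emph{type $\calE$} if there are an integer $n\ge1$, a $(\calC,\calE)$-biset $\Phi$, an $(\calE,\calC)$-biset $\Gamma$, and elements $\varphi\in\Phi(x,e)$ and $\gamma\in\Gamma(e,x)$ such that
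$$
\varphi\gamma\approx\xi^n\qquad\hbox{and}\qquad\calO(\gamma\varphi)\cong{}_\calE\calE_\calE.
$$
Let $\tau_\calE(\Omega)$ be the number of fixed point classes of $\Omega$ that contain an element of type $\calE$.
\end{definition}

Note that the identity biset of a connected category is indecomposable, since each morphism lies in the same orbit as the identities of its domain and codomain.

\begin{proposition}\label{trace-proposition}
Let $\calE$ be a connected category.
\begin{enumerate}
\item $\tau_\calE(\Omega\sqcup\Omega')=\tau_\calE(\Omega)+\tau_\calE(\Omega')$.
\item If $\Psi$ is a $(\calC,\calD)$-biset and $\Theta$ is a $(\calD,\calC)$-biset, then $\tau_\calE(\Psi\Theta)=\tau_\calE(\Theta\Psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) No element of $\Omega$ is linked to an element of $\Omega'$, as we see with $n=1$. Also $\Omega^n$ is a summand of $(\Omega\sqcup\Omega')^n$, so linkage and type for elements of $\Omega$ are the same in $\Omega$ as in $\Omega\sqcup\Omega'$.

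(2) Consider the pairs $(\psi,\theta)$ with $\psi\in\Psi(x,y)$ and $\theta\in\Theta(y,x)$ for some $x,y$. Every diagonal element of $\Psi\Theta$ has the form $\psi\theta$, and every diagonal element of $\Theta\Psi$ has the form $\theta\psi$.

Suppose that $\theta\psi$ and $\theta'\psi'$ are not linked. Then $(\Theta\Psi)^n=U\sqcup U'$ for some $n$, with $(\theta\psi)^n$ in $U$ and $(\theta'\psi')^n$ in $U'$. The decomposition
$$
(\Psi\Theta)^{n+1}=\Psi U\Theta\sqcup\Psi U'\Theta
$$
separates $(\psi\theta)^{n+1}$ from $(\psi'\theta')^{n+1}$, so $\psi\theta$ and $\psi'\theta'$ are not linked. By symmetry, $\psi\theta\mapsto\theta\psi$ induces a well defined bijection on fixed point classes.

It remains to show that if $\xi=\psi\theta$ has type $\calE$ then so does $\theta\psi$. Take $n,\varphi,\gamma$ as in the definition, and put $\varphi'=\theta\varphi$ and $\gamma'=\gamma\xi^{n-1}\psi$. Then
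$$
\varphi'\gamma'\approx\theta\xi^{2n-1}\psi=(\theta\psi)^{2n},\qquad
\gamma'\varphi'=\gamma\xi^n\varphi\approx(\gamma\varphi)^2.
$$
The last element lies in the summand $\calO(\gamma\varphi)\calO(\gamma\varphi)\cong{}_\calE\calE_\calE$, which is indecomposable and so is its orbit.
\end{proof}

Thus $\tau_\calE$ extends to an $R$-linear, $R$-valued function on each endomorphism ring in $\BB_R$, and $\tau_\calE(fg)=\tau_\calE(gf)$ whenever both composites are defined. The next lemma allows us to evaluate it on identity morphisms.

\begin{lemma}\label{inverse-lemma}
Let $\Phi$ be an indecomposable $(\calD,\calE)$-biset and $\Gamma$ an indecomposable $(\calE,\calD)$-biset. Suppose that $\varphi\in\Phi(x,e)$ and $\gamma\in\Gamma(e,x)$ satisfy $\calO(\varphi\gamma)\cong{}_\calD\calD_\calD$ and $\calO(\gamma\varphi)\cong{}_\calE\calE_\calE$. Then $\Phi$ and $\Gamma$ are inverse isomorphisms in $\DD$.
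\end{lemma}

\begin{proof}
Write $\Phi\Gamma=U\sqcup U'$ and $\Gamma\Phi=W\sqcup W'$, where $U=\calO(\varphi\gamma)$ and $W=\calO(\gamma\varphi)$. The summands $U\Phi$ and $\Phi W$ of $\Phi\Gamma\Phi$ are both isomorphic to $\Phi$, so they are orbits. Both contain $\varphi\gamma\varphi$, so they are equal. Similarly $W\Gamma=\Gamma U$ inside $\Gamma\Phi\Gamma$. Inside $\Phi\Gamma\Phi\Gamma$ we now have
$$
UU\sqcup UU'=U\Phi\Gamma=\Phi W\Gamma=\Phi\Gamma U=UU\sqcup U'U.
$$
The summands $UU$, $UU'$ and $U'U$ of $(U\sqcup U')^2$ are disjoint, so $UU'$ is empty. But $UU'\cong U'$, and hence $\Phi\Gamma=U$. In the same way $\Gamma\Phi=W$.
\end{proof}

\begin{proposition}\label{multiplicity-proposition}
The integer $\tau_\calE({}_\calD\calD_\calD)$ is the number of connected components of $\calD$ that are isomorphic to $\calE$ in $\DD$.
\end{proposition}

\begin{proof}
Let $i_j:\calD_j\to\calD$ be the inclusions of the components. The identity biset of $\calD$ is the disjoint union of the bisets $\phi(i_j)\hat\phi(i_j)$, and $\hat\phi(i_j)\phi(i_j)$ is the identity biset of $\calD_j$. By Proposition~\ref{trace-proposition} we may assume that $\calD$ is connected. All powers of ${}_\calD\calD_\calD$ are then indecomposable, so there is exactly one fixed point class.

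If it contains an element of type $\calE$, replace $\Phi$ and $\Gamma$ in the definition by the orbits of $\varphi$ and $\gamma$. Lemma~\ref{inverse-lemma} shows that $\calD\cong\calE$ in $\DD$. Conversely, if $\Phi$ and $\Gamma$ are inverse isomorphisms, an identity morphism $1_x$ corresponds to some element $\varphi\gamma$ of $\Phi\Gamma$, and so has type $\calE$.
\end{proof}

\subsection{The isomorphism theorem}

Following \cite[Sec.~5]{Web}, a $(\calC,\calD)$-biset $\Omega$ is \emph{representable on the left} if each $\Omega(-,y)$ is a disjoint union of representable functors, and similarly on the right. It is shown there that these conditions are preserved by products of bisets, and that the bisets obtained from equivalences of categories satisfy both. The conditions also pass to summands. The bisets representable on the left, on the right, and on both sides define subcategories $\BB_R^{1,\all}$, $\BB_R^{\all,1}$ and $\BB_R^{1,1}$ of $\BB_R$.

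\begin{theorem}\label{isomorphism-theorem}
Let $R$ be a non-zero commutative ring and let $\calC$ and $\calD$ be finite categories.
\begin{enumerate}
\item $\calC$ and $\calD$ are isomorphic in $\BB_R$ if and only if their idempotent completions are equivalent.
\item In each of $\BB_R^{1,\all}$, $\BB_R^{\all,1}$ and $\BB_R^{1,1}$, the categories $\calC$ and $\calD$ are isomorphic if and only if they are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by \cite[Secs.~4 and 5]{Web}. We prove that they are necessary.

(1) Let $f:\calC\to\calD$ and $g:\calD\to\calC$ be inverse isomorphisms in $\BB_R$. The morphism groups of $\BB_R$ are free on the indecomposable bisets, with integer structure constants. We may therefore replace $R$ by the subring generated by the coefficients of $f$ and $g$, and then by its quotient by a maximal ideal. A field that is finitely generated as a ring is finite. So we may assume that $R$ is a finite field, of characteristic $p$.

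Write $R=\ZZ[t]/(p,h)$ with $h$ monic, and put $R_n=\ZZ[t]/(p^n,h)$. This ring has characteristic $p^n$. Lift $f$ and $g$ to morphisms $\tilde f$ and $\tilde g$ of $\BB_{R_n}$. Both of their composites are congruent to the identity modulo the nilpotent element $p$, so they are invertible, and hence $\tilde f$ is invertible. For each connected category $\calE$ we obtain
$$
\tau_\calE({}_\calC\calC_\calC)=\tau_\calE(\tilde f^{-1}\tilde f)=\tau_\calE(\tilde f\tilde f^{-1})=\tau_\calE({}_\calD\calD_\calD)
$$
in $R_n$. As $n$ is arbitrary, the two integers at the ends are equal. By Proposition~\ref{multiplicity-proposition}, the components of $\calC$ and $\calD$ can be matched so that corresponding components are isomorphic in $\DD$. Their idempotent completions are then equivalent.

(2) Repeat the construction of $\tau_\calE$, allowing only bisets with the given representability property, both as arguments and in the definition of type. The proofs above used only products and summands of the given bisets, identity bisets, and the inclusions of components, so they apply unchanged. We conclude that the components of $\calC$ and $\calD$ can be matched by inverse pairs of bisets $\Phi,\Gamma$ having that property.

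Suppose that $\Phi$ and $\Gamma$ are representable on the left. Taking the product with $\Phi$ is an equivalence between the categories of functors to $\Set$ on the two components. It sends the indecomposable functor $\Hom(e,-)$ to $\Phi(-,e)$. This is then indecomposable, as well as being a disjoint union of representable functors, so it is a representable functor. The same holds for the inverse equivalence given by $\Gamma$. By Yoneda's lemma the two components are equivalent. For bisets representable on the right we argue in the same way with contravariant functors.
\end{proof}

The traces also separate the projective biset functors $F_\calC=\Hom_{\BB_\ZZ}(\calC,-)$ after adding other projectives.

\begin{corollary}
Let $\calE$ run through the connected finite categories, taken up to equivalence of idempotent completions. The classes of the functors $F_\calE$ are linearly independent in the Grothendieck group of finitely generated projective biset functors over $\ZZ$.
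\end{corollary}

\begin{proof}
Disjoint union of categories is a direct sum in $\BB_\ZZ$. So each finitely generated projective functor is the summand of some $F_\calC$ determined by an idempotent endomorphism $e$ of $\calC$. By Proposition~\ref{trace-proposition}, the integer $\tau_\calE(e)$ depends only on the isomorphism type of the functor, and is additive on direct sums. By Proposition~\ref{multiplicity-proposition}, the resulting homomorphism takes the value $1$ on $F_\calE$ and $0$ on the other functors in our list.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABSV} J. Ad\'amek, R. El Bashir, M. Sobral and J. Velebil, \textit{On functors which are lax epimorphisms}, Theory Appl. Categ. 8 (2001), 509--521.

\bibitem{BSZ} F. Bonchi, P. Soboci\'nski and F. Zanasi, \textit{Deconstructing Lawvere with distributive laws}, J. Log. Algebr. Methods Program. 95 (2018), 128--146.

\bibitem{Bor} F. Borceux, \textit{Handbook of categorical algebra 1}, Cambridge University Press, 1994.

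\bibitem{Bou} S. Bouc, \textit{Biset functors for finite groups}, Lecture Notes in Math. 1990, Springer, 2010.

\bibitem{BT} S. Bouc and J. Th\'evenaz, \textit{Correspondence functors and finiteness conditions}, J. Algebra 495 (2018), 150--198.

\bibitem{DH} I. Dell'Ambrogio and J. Huglo, \textit{On the comparison of spans and bisets}, arXiv:2006.10375.

\bibitem{For} R. Forman, \textit{Morse theory for cell complexes}, Adv. Math. 134 (1998), 90--145.

\bibitem{GPZ} T. Gu, R. Piedeleu and F. Zanasi, \textit{A complete diagrammatic calculus for Boolean satisfiability}, Proceedings of MFPS 2022, Electron. Notes Theor. Inform. Comput. Sci. 1; arXiv:2211.12629.

\bibitem{Jia} B. Jiang, \textit{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{Nak} H. Nakaoka, \textit{A Mackey-functor theoretic interpretation of biset functors}, Adv. Math. 289 (2016), 603--684.

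\bibitem{Sta} J. Stallings, \textit{Centerless groups---an algebraic formulation of Gottlieb's theorem}, Topology 4 (1965), 129--134.

\bibitem{Web} P. Webb, \textit{Biset functors for categories}, arXiv:2304.06863.

\bibitem{Whi} J. H. C. Whitehead, \textit{Simplicial spaces, nuclei and $m$-groups}, Proc. London Math. Soc. (2) 45 (1939), 243--327.

\bibitem{Wil} R. F. Williams, \textit{Classification of subshifts of finite type}, Ann. of Math. (2) 98 (1973), 120--153.

\end{thebibliography}

\end{document}
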